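\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\relint}{\operatorname{relint}}

\title[Face Numbers of Polytopes of Bounded Asymmetry]
{On Face Numbers of Simplicial Polytopes\\ of Bounded Asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a simplicial $n$-polytope $P$ with $-P\subset\alpha P$ has at
least $(\alpha+1)^{n/\alpha}$ facets. The bound is attained for every integer
$\alpha$ dividing $n$, and we determine all cases of equality. It contains the
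facet bounds of I.~B\'ar\'any and L.~Lov\'asz for centrally symmetric
polytopes and of R.~Adin for rational polytopes with a symmetry of prime
order, but it needs neither a symmetry nor rationality. We also extend
R.~Stanley's inequalities $h_j\geq\binom nj$ to this setting.
\end{abstract}

\maketitle

\section{Introduction}

A symmetry without fixed points on the boundary forces a simplicial polytope
to have many faces. B\'ar\'any and Lov\'asz \cite{BL} deduced from Borsuk's
theorem that a centrally symmetric simplicial $n$-polytope has at least $2^n$
facets. Stanley \cite{St2} refined this to tight bounds for the whole
$h$-vector, as conjectured by A.~Bj\"orner. Adin \cite{Ad} did the same for
rational simplicial polytopes with a symmetry of prime order $p$, for which
the least number of facets is $p^{n/(p-1)}$. A.~A'Campo-Neuen \cite{AC1}
carried Adin's bounds over to the generalized $h$-vector of a rational
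polytope that need not be simplicial, and later she removed the rationality
assumption for $p=2$ (see \cite{AC2}).

All these proofs use a group action. Those of Stanley, Adin and
A'Campo-Neuen decompose a face ring or a cohomology group into eigenspaces,
and the form of Adin's bound comes from the fact that the characteristic
polynomial of a rational symmetry is a power of a cyclotomic polynomial. The
method gives no information about a polytope whose shape is balanced but
whose face lattice has no automorphism.

We show here that the lower bound for the number of facets does not depend on
the group action at all. A symmetry of order $p$ as above implies the
inclusion $-P\subset(p-1)P$, and this inclusion alone yields Adin's number
$p^{n/(p-1)}$. More generally, $-P\subset\alpha P$ implies that $P$ has at
least $(\alpha+1)^{n/\alpha}$ facets. After a translation every polytope
satisfies such an inclusion with $1\leq\alpha\leq n$, so this is a statement
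about all simplicial polytopes. Its extremal cases run from the
cross-polytope ($\alpha=1$) through Adin's examples to the simplex
($\alpha=n$). We obtain bounds for the individual entries of the $h$-vector
too. They coincide with Stanley's for $\alpha=1$, while for $\alpha>1$ they
match Adin's only asymptotically.

Our results do not reach the generalized $h$-vector of a non-simplicial
polytope, and they do not settle G.~Kalai's conjecture \cite{Ka} that every
centrally symmetric $n$-polytope has at least $3^n$ nonempty faces. For the
present state of that problem we refer to \cite{BP}, \cite{Sa} and \cite{Wi}.

In place of eigenspaces we use an entropy inequality for probability measures
on the vertices of a simple polytope. It has the shape of an inequality of
N.~Anari, S.~Oveis Gharan and C.~Vinzant \cite{AOV} for measures with a
log-concave generating polynomial. No log-concavity is available here, and we
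find a suitable measure by a topological argument, modelled on the proof of
the Lefschetz hyperplane theorem by A.~Andreotti and T.~Frankel \cite{AF}. The
idea of comparing the second derivative of the entropy with the dimension of a
face was suggested by the work \cite{OA} on the perfect matching polytope.

Section~1 recalls the theorem of Stanley and Adin and states our result
(Theorem~\ref{main}). In Section~2 we pass to the polar polytope and reduce
the bound on the number of facets to the entropy inequality
(Proposition~\ref{entropy}). Section~3 provides the Morse theory needed for
its proof, which is given in Section~4. The entries of the $h$-vector are
treated in Section~5.

\section{Polytopes of Bounded Asymmetry}

Throughout, $P\subset\RR^n$ is a polytope of dimension $n\geq1$, and $f_j$ is
the number of its $j$-dimensional faces, with $f_{-1}=1$. If $P$ is
simplicial, its $h$-vector $(h_0,\dots,h_n)$ is given by
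\[
\sum_{j=0}^n h_jx^j=\sum_{j=0}^n f_{j-1}(x-1)^{n-j}.
\]
In particular, $h_0+\dots+h_n$ is the number $f_{n-1}$ of facets. Logarithms
are natural, and $\binom zj=z(z-1)\cdots(z-j+1)/j!$ for real $z$.

We study polytopes satisfying
\begin{equation}\label{asym}
-P\subset\alpha P
\end{equation}
for a positive real number $\alpha$. This condition implies that the origin is
an interior point of $P$ and that $\alpha\geq1$. The least $\alpha$ for which
some translate of $P$ satisfies \eqref{asym} is known as the \emph{Minkowski
asymmetry} of $P$. It equals $1$ for centrally symmetric polytopes, and it
takes its largest value $n$ for simplices.

Suppose that $P$ is invariant under a linear map $A$ of finite order $p$ that
does not have the eigenvalue $1$. Then $1+A+\dots+A^{p-1}=0$, and hence
\[
-x=Ax+\dots+A^{p-1}x\in(p-1)P\qquad\text{for all }x\in P.
\]
So \eqref{asym} holds with $\alpha=p-1$.

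The basic examples are the following. For a positive integer $a$, let
$S_a\subset\RR^a$ be the simplex with vertices $e_1,\dots,e_a$ and
$-(e_1+\dots+e_a)$. Let $S_a^{\oplus r}\subset(\RR^a)^r$ be the convex hull of
$r$ copies of $S_a$, one in each summand. The negative of a vertex is the sum
of $a$ other vertices, so \eqref{asym} holds with $\alpha=a$. The polytope
$S_a^{\oplus r}$ is simplicial, its $h$-vector consists of the coefficients of
$(1+x+\dots+x^a)^r$, and it has $(a+1)^r$ facets. For $a=1$ it is the
cross-polytope.

The next theorem is due to Stanley \cite{St2} for $p=2$ and to Adin \cite{Ad}
in general. We quote it for comparison and will not use it.

\begin{theorem}[Stanley, Adin]\label{adin}
Let $P$ be a rational simplicial $n$-polytope, invariant under a linear map of
prime order $p$ without the eigenvalue $1$. Then $r=n/(p-1)$ is an integer,
and the coefficients of
\[
\sum_{j=0}^n h_jx^j-(1+x+\dots+x^{p-1})^r
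\]
form a symmetric unimodal sequence of nonnegative multiples of $p$. In
particular, $f_{n-1}\geq p^r$.
\end{theorem}

Our result is the following.

\begin{theorem}\label{main}
Let $P$ be a simplicial $n$-polytope with $-P\subset\alpha P$, and set
$r:=n/\alpha$.
\begin{enumerate}
\item[(i)] The number of facets satisfies
\[
f_{n-1}\geq(\alpha+1)^r.
\]
Equality holds if and only if $\alpha$ and $r$ are integers and $P$ is the
image of $S_\alpha^{\oplus r}$ under a linear isomorphism.
\item[(ii)] For $0\leq j\leq n$ we have $h_j\geq\binom nj\alpha^{-j}$.
\item[(iii)] If $s:=r\bigl(1-2/\log(\alpha+1)\bigr)$ is at least $1$, then
$h_j\geq\binom{s+j-1}{j}$ for $0\leq j\leq n/2$.
\end{enumerate}
\end{theorem}

Part (i) is the main assertion. For $\alpha=1$ it is the bound of B\'ar\'any
and Lov\'asz, and for $\alpha=p-1$ it contains the last statement of
Theorem~\ref{adin}. The cube shows that it fails for non-simplicial polytopes.

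To judge the other two parts, let $\alpha$ and $r$ be integers and let $c_j$ be
the coefficient of $x^j$ in $(1+x+\dots+x^\alpha)^r$, which is the value of
$h_j$ for $S_\alpha^{\oplus r}$. The bound in (ii) equals $c_j$ if $\alpha=1$
or $j\leq1$, and for fixed $j$ its ratio to $c_j$ tends to $1$ as
$r\to\infty$. Part (iii) is meant for large $\alpha$. We have
$c_j\leq\binom{r+j-1}{j}$, so it becomes false if $s$ is replaced by any number
larger than $r$, while $s/r\to1$ as $\alpha\to\infty$. We do not know whether
\eqref{asym} implies $h_j\geq c_j$ for all $j$. Note that (i) is not a
consequence of (ii). The sum of the bounds in (ii) is $(1+1/\alpha)^n<e^r$.

For polytopes that are not simplicial, the theorem can be applied to a
triangulation. This gives, for example, a tight volume bound.

\begin{corollary}\label{lattice}
If the vertices of an $n$-polytope $P$ lie in $\ZZ^n$ and $-P\subset\alpha P$,
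then $n!\vol(P)\geq(\alpha+1)^{n/\alpha}$.
\end{corollary}

\begin{proof}
Let $\beta>\alpha$. Multiplying the vertices by generic scalars close to $1$,
we obtain a simplicial polytope $P'$ with $-P'\subset\beta P'$. The cone over
a facet of $P'$ is spanned by $n$ linearly independent vertices of $P$.
Together with the origin they span a simplex in $P$ of volume at least $1/n!$,
and these simplices have disjoint interiors. Hence
$n!\vol(P)\geq(\beta+1)^{n/\beta}$ by Theorem~\ref{main}(i). Now let $\beta$
tend to $\alpha$.
\end{proof}

\section{Simple Polytopes and Entropy}

We prove Theorem~\ref{main}(i) in its polar form. Let $P$ be simplicial with
the origin in its interior, and let $v_1,\dots,v_N$ be its vertices. The polar
polytope
\[
Q=\{y\in\RR^n\mid\langle v_i,y\rangle\leq1\text{ for }i=1,\dots,N\}
\]
has the facets $F_i=\{y\in Q\mid\langle v_i,y\rangle=1\}$. It is \emph{simple},
that is, each vertex lies in exactly $n$ facets, and then a face of dimension
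$k$ lies in exactly $n-k$ facets. The set $V$ of vertices of $Q$ has
$f_{n-1}(P)$ elements. Condition \eqref{asym} says that $-v_i/\alpha\in P$ for
all $i$, or equivalently that $\langle v_i,y\rangle\geq-\alpha$ for all
$y\in Q$ and all $i$.

It costs nothing to allow a different constant for each facet. So
Theorem~\ref{main}(i) is contained in the following statement.

\begin{theorem}\label{dual}
Let $\alpha_1,\dots,\alpha_N$ be positive numbers such that
$\langle v_i,y\rangle\geq-\alpha_i$ for all $y\in Q$ and all $i$. Then
\[
|V|\ \geq\ \min_{y\in V}\ \prod_{i:\,y\in F_i}(\alpha_i+1)^{1/\alpha_i}.
\]
If all $\alpha_i$ have the same value $\alpha$, then equality holds if and only
if $\alpha$ and $r=n/\alpha$ are integers and $P$ is linearly isomorphic to
$S_\alpha^{\oplus r}$.
\end{theorem}

We estimate $\log|V|$ from below by the entropy of a probability measure on
$V$. Set $\eta(t):=-t\log t$ for $0<t\leq1$ and $\eta(0):=0$. This function is
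continuous and strictly concave. For a probability measure
$\mu=(\mu_y)_{y\in V}$ we write
\[
\Ent(\mu):=\sum_{y\in V}\eta(\mu_y),\qquad
b(\mu):=\sum_{y\in V}\mu_y\,y,\qquad
q_i(\mu):=\sum_{y\in V\setminus F_i}\mu_y
\]
for its entropy, its barycenter, and the mass that it puts outside the $i$-th
facet. Recall that $\Ent(\mu)\leq\log|V|$, with equality only for the uniform
measure. The essential step of the proof is the next proposition.

\begin{proposition}\label{entropy}
Let $Q$ be a simple polytope with facets $F_1,\dots,F_N$. For every point
$x\in Q$ there is a probability measure $\mu$ on the vertices of $Q$ such that
\[
b(\mu)=x\qquad\text{and}\qquad
\Ent(\mu)\geq\sum_{i=1}^N\eta\bigl(q_i(\mu)\bigr).
\]
\end{proposition}

For a simplex the inequality is an identity, and so it is for product measures
on a product of simplices. It does not hold for all measures. For the uniform
measure on two opposite vertices of the $n$-cube, the left hand side is
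$\log2$ and the right hand side is $n\log2$. We postpone the proof of the
proposition to Section~4 and first derive the theorem from it.

\begin{proof}[Proof of Theorem \ref{dual}]
Apply Proposition~\ref{entropy} with $x=0$, and write $q_i=q_i(\mu)$. Then
\begin{equation}\label{bary}
0=\sum_{y\in V}\mu_y\langle v_i,y\rangle\geq(1-q_i)-\alpha_iq_i,
\end{equation}
so $q_i$ lies in the interval $[1/(\alpha_i+1),1]$. On this interval $\eta$
lies above its chord, which means that
\begin{equation}\label{chord}
\eta(q_i)\geq(1-q_i)\,\frac{\log(\alpha_i+1)}{\alpha_i},
\end{equation}
with equality only at the two endpoints. Since $1-q_i$ is the mass of $F_i$,
we obtain
\begin{equation}\label{chain}
\log|V|\geq\Ent(\mu)
\geq\sum_{i=1}^N(1-q_i)\frac{\log(\alpha_i+1)}{\alpha_i}
=\sum_{y\in V}\mu_y\sum_{i:\,y\in F_i}\frac{\log(\alpha_i+1)}{\alpha_i}.
\end{equation}
This proves the inequality.

Now let $\alpha_i=\alpha$ for all $i$. We saw in Section~1 that
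$S_\alpha^{\oplus r}$ gives equality. Conversely, suppose that
$|V|=(\alpha+1)^{n/\alpha}$. Then equality holds throughout \eqref{chain}, and
in \eqref{chord} for every $i$. In particular $\mu$ is uniform. So $q_i<1$, and
therefore $q_i=1/(\alpha+1)$. Thus \eqref{bary} is an equality as well, and
$\langle v_i,y\rangle=-\alpha$ for every vertex $y\notin F_i$. In other words,
the affine functions
\[
\ell_i(y):=\frac{1-\langle v_i,y\rangle}{\alpha+1}
\]
take only the values $0$ and $1$ on $V$.

The rest is the familiar argument that a simple $0/1$-polytope is a product of
simplices (compare \cite{KW}). Choose a vertex $y_0$, and number the facets so
that $y_0\in F_1\cap\dots\cap F_n$. Then $v_1,\dots,v_n$ is a basis of $\RR^n$.
For $1\leq j\leq n$ let $y_j$ be the neighbour of $y_0$ that does not lie in
$F_j$. In the affine coordinates $\ell_1,\dots,\ell_n$, the point $y_0$ is the
origin and $y_j$ is the $j$-th unit vector. For $i>n$ we have $\ell_i(y_0)=1$
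and $\ell_i(y_j)\in\{0,1\}$, and hence
\begin{equation}\label{block}
\ell_i=1-\sum_{j\in B_i}\ell_j,\qquad\text{where }
B_i:=\{j\in\{1,\dots,n\}\mid y_j\in F_i\}.
\end{equation}
Since $Q$ is simple, each $y_j$ lies in exactly one $F_i$ with $i>n$. So the
sets $B_i$ partition $\{1,\dots,n\}$. At the point $0\in Q$ all the functions
$\ell_i$ have the value $1/(\alpha+1)$, and \eqref{block} gives
$|B_i|=\alpha$. Comparing linear parts in \eqref{block} gives
$v_i=-\sum_{j\in B_i}v_j$. Thus $P$ is linearly isomorphic to
$S_\alpha^{\oplus r}$.
\end{proof}

\section{Morse Theory of the Entropy Defect}

From now on, and until the end of Section~4, $Q$ is an arbitrary simple
$n$-polytope with vertex set $V$ and facets $F_1,\dots,F_N$. Homology means
singular homology with coefficients in $\ZZ/2$.

For a nonempty face $G$ of $Q$, including $G=Q$, let $\Delta_G$ be the simplex
of all probability measures supported on $V\cap G$, and let $M_G$ be its
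relative interior. If $G'\subset G$, then $\Delta_{G'}$ is a face of
$\Delta_G$. We consider the \emph{entropy defect}
\[
D(\mu):=\sum_{i=1}^N\eta\bigl(q_i(\mu)\bigr)-\Ent(\mu).
\]
It is continuous on $\Delta_Q$ and vanishes at every Dirac measure.

Let $I(G)$ be the set of those $i$ for which $F_i$ contains some, but not all,
vertices of $G$. If $i\notin I(G)$, then $q_i$ is identically $0$ or
identically $1$ on $\Delta_G$, and $\eta(q_i)$ vanishes there. If $i\in I(G)$,
then $0<q_i<1$ on $M_G$. So the restriction of $D$ to $M_G$ is smooth.
Although the dimension of $M_G$ may be very large, the Hessian of this
restriction has few negative eigenvalues.

\begin{lemma}\label{index}
Let $G$ be a face of dimension $k\geq1$, and let $\mu\in M_G$. Then the Hessian
of $D|_{M_G}$ at $\mu$ has at most $k-1$ negative eigenvalues.
\end{lemma}

\begin{proof}
Sums over $y$ run through $V\cap G$. The tangent space of $M_G$ is
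$T=\{w\in\RR^{V\cap G}\mid\sum_yw_y=0\}$. We equip it with the scalar product
\[
(w,w'):=\sum_y\frac{w_yw'_y}{\mu_y}.
\]
For $i\in I(G)$ write $q_i=q_i(\mu)$, and define $a_i\in T$ by
\[
(a_i)_y:=\begin{cases}(1-q_i)\,\mu_y&\text{if }y\notin F_i,\\
-q_i\,\mu_y&\text{if }y\in F_i.\end{cases}
\]
Then $(w,a_i)=\sum_{y\notin F_i}w_y$ for all $w\in T$, and
$(a_i,a_i)=q_i(1-q_i)$. As $\eta''(t)=-1/t$, the Hessian is the quadratic form
\[
D''(w)=(w,w)-\sum_{i\in I(G)}\frac{(w,a_i)^2}{q_i}.
\]

A vertex of $G$ lies in $n$ facets of $Q$, and $n-k$ of them contain $G$. So it
lies in exactly $k$ of the facets $F_i$ with $i\in I(G)$. Averaging with
respect to $\mu$ gives
\[
\sum_{i\in I(G)}(1-q_i)=k.
\]
Now let $w_1,\dots,w_k$ be an orthonormal basis of any $k$-dimensional subspace
of $T$. By Bessel's inequality,
\[
\sum_{j=1}^kD''(w_j)\geq k-\sum_{i\in I(G)}\frac{(a_i,a_i)}{q_i}
=k-\sum_{i\in I(G)}(1-q_i)=0.
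\]
Hence $D''$ is not negative definite on this subspace.
\end{proof}

We will use two standard facts (see \cite{Mi}). First, a smooth function on an
open subset of an affine space becomes a Morse function after the addition of
almost any linear function. This follows from Sard's theorem, applied to the
gradient. Second, let $\varphi$ be a Morse function on a manifold $M$ such that
all the sets $M^c=\{\varphi\leq c\}$ are compact. If every critical point has
index at most $k-1$, then
\begin{equation}\label{morse}
H_k(M,M^c)=0\qquad\text{for every regular value }c.
\end{equation}
Indeed, for a regular value $c'>c$ the set $M^{c'}$ arises from $M^c$, up to
homotopy, by attaching finitely many cells of dimension at most $k-1$, and
every singular chain in $M$ lies in some $M^{c'}$.

\begin{lemma}\label{vanish}
Let $G$ be a face of dimension $k\geq1$, and let $\varepsilon>0$. Then
\[
\widetilde H_{k-1}\bigl(\{\mu\in\Delta_G\mid D(\mu)<\varepsilon\}\bigr)=0.
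\]
\end{lemma}

\begin{proof}
Denote the set in question by $X$, and write $M=M_G$. Let $z$ be a reduced
$(k-1)$-cycle in $X$, with compact support $K$. Let $u$ be the uniform measure
on $V\cap G$. Since $X$ is open in $\Delta_G$, the homotopy
$\mu\mapsto(1-t)\mu+tu$ keeps $K$ inside $X$ for small $t\geq0$, and it moves
$K$ into $M$ for $t>0$. So we may assume that $K\subset M$.

The function $B(\mu):=-\sum_{y\in V\cap G}\log\mu_y$ on $M$ is nonnegative, has
positive definite Hessian, and tends to infinity at the boundary of $\Delta_G$.
Choose $\delta>0$ and $\gamma>0$ so small that
$D+\delta B\leq\varepsilon-3\gamma$ on $K$. Then choose a linear function
$\lambda$ with $|\lambda|<\gamma$ on $\Delta_G$ such that
\[
\varphi:=D+\delta B+\lambda
\]
is a Morse function on $M$. Its sublevel sets are compact, because $D$ and
$\lambda$ are bounded. Its Hessian is the sum of $D''$ and a positive definite
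form. So by Lemma~\ref{index} all its critical points have index at most $k-1$.

Let $c$ be a regular value of $\varphi$ between $\varepsilon-2\gamma$ and
$\varepsilon-\gamma$. On $K$ we have $\varphi<\varepsilon-2\gamma$, and on
$M^c$ we have $D\leq\varphi-\lambda<\varepsilon$. Therefore
$K\subset M^c\subset X$. In the exact sequence
\[
H_k(M,M^c)\longrightarrow\widetilde H_{k-1}(M^c)\longrightarrow
\widetilde H_{k-1}(M),
\]
the left term vanishes by \eqref{morse}, and the right term vanishes because
$M$ is convex. Hence $z$ is a boundary in $M^c$, and so also in $X$.
\end{proof}

\section{Proof of Proposition \ref{entropy}}

Fix $\varepsilon>0$, and for every nonempty face $G$ of $Q$ set
\[
X_G:=\{\mu\in\Delta_G\mid D(\mu)<\varepsilon\}.
\]
Then $X_{G'}\subset X_G$ whenever $G'\subset G$. We will show that the
barycenter map $b$ sends $X_Q$ onto $Q$.

By induction on $k=\dim G$ we construct singular $k$-chains $c_G$ in $X_G$ such
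that, for $k\geq1$,
\begin{equation}\label{bd}
\partial c_G=\sum_{G'\text{ facet of }G}c_{G'}.
\end{equation}
For a vertex $G$ let $c_G$ be the Dirac measure at this vertex, which lies in
$X_G$. Let $k\geq1$, and suppose that the chains have been chosen for all faces
of smaller dimension. The right hand side of \eqref{bd} is a chain in $X_G$,
and it is a reduced cycle modulo $2$. For $k=1$ this holds because an edge has
two vertices. For $k\geq2$ it holds because every $(k-2)$-dimensional face of
$G$ lies in exactly two facets of $G$. By Lemma~\ref{vanish} this cycle bounds
a chain $c_G$ in $X_G$.

The map $b$ sends $\Delta_G$ into $G$. So by \eqref{bd} the chain $b_*c_G$ is a
relative cycle of the pair $(G,\partial G)$, where $\partial G$ is the relative
boundary. We claim that
\begin{equation}\label{degree}
[b_*c_G]\neq0\quad\text{in }H_k(G,\partial G).
\end{equation}
This is clear for $k=0$. For $k\geq1$ choose a facet $G'$ of $G$, and consider
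the composition
\[
H_k(G,\partial G)\longrightarrow H_{k-1}(\partial G)\longrightarrow
H_{k-1}(\partial G,\partial G\setminus\relint G')\cong
H_{k-1}(G',\partial G'),
\]
where the first map is the boundary homomorphism and the isomorphism comes from
excision. All other facets of $G$ lie in $\partial G\setminus\relint G'$. So by
\eqref{bd} the composition sends $[b_*c_G]$ to $[b_*c_{G'}]$, which is nonzero
by induction. This proves \eqref{degree}.

Suppose that the support of $b_*c_Q$ missed an interior point $x$ of $Q$. Then
its class would lie in the image of $H_n(Q\setminus\{x\},\partial Q)$. This
group is zero, since $\partial Q$ is a deformation retract of
$Q\setminus\{x\}$, and we would have a contradiction to \eqref{degree}. So the
support contains the interior of $Q$. Being compact, it is all of $Q$.
Therefore $b(X_Q)=Q$.

Now let $x\in Q$. We have shown that for every $\varepsilon>0$ the compact set
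$b^{-1}(x)\subset\Delta_Q$ contains a measure with $D(\mu)<\varepsilon$. Hence
the minimum of the continuous function $D$ on this set is at most $0$. A
measure attaining the minimum has the required properties. This proves
Proposition~\ref{entropy}, and with it Theorem~\ref{dual} and
Theorem~\ref{main}(i).\qed

\section{The Entries of the $h$-Vector}

We return to a simplicial polytope $P$ with $-P\subset\alpha P$, and we
identify each proper face, the empty face included, with its set of vertices.
Part (ii) of Theorem~\ref{main} is independent of Sections~2--4. It is obtained
by averaging a standard description of the $h$-vector, whose proof we include
for completeness.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The vertices of a facet $F$ form a basis of $\RR^n$. Call $\xi\in\RR^n$
\emph{generic} if none of its coordinates with respect to any of these bases is
zero. For generic $\xi$ let $R_\xi(F)\subset F$ be the set of vertices at which
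the coordinate of $\xi$ is negative.

Let $\sigma$ be a proper face. For sufficiently small $t>0$, the point
$t\xi+\sum_{v\in\sigma}v$ lies in the cone over $F$ if and only if
$R_\xi(F)\subset\sigma\subset F$, and in that case it lies in the interior of
the cone. The cones over the facets cover $\RR^n$ and have disjoint interiors,
so there is exactly one such $F$. It follows that
\[
\sum_{j=0}^nh_jx^j=\sum_F\ \sum_{R_\xi(F)\subset\sigma\subset F}
(x-1)^{n-|\sigma|}=\sum_Fx^{n-|R_\xi(F)|}.
\]
Replacing $\xi$ by $-\xi$, we find that for every generic $\xi$
\begin{equation}\label{count}
h_j=\#\{F\mid|R_\xi(F)|=j\}.
\end{equation}

For a facet $F$ and a subset $R\subset F$ with $j$ elements, consider the
simplex
\[
\conv\bigl(\{0\}\cup(F\setminus R)\cup\{-v/\alpha\mid v\in R\}\bigr).
\]
It lies in $P$ by \eqref{asym}, its volume is
$\alpha^{-j}\vol\conv(\{0\}\cup F)$, and its generic points $\xi$ satisfy
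$R_\xi(F)=R$. Integrating \eqref{count} over $\xi\in P$, we therefore obtain
\[
h_j\vol(P)\geq\sum_F\binom nj\alpha^{-j}\vol\conv(\{0\}\cup F)
=\binom nj\alpha^{-j}\vol(P).\qedhere
\]
\end{proof}

For part (iii) we combine part (i) with two known properties of the $h$-vector
of a simplicial polytope. Set $m:=\lfloor n/2\rfloor$. By Stanley's theorem
\cite{St1} the $h$-vector is symmetric and unimodal, so $h_m$ is its largest
entry. Moreover, it is the Hilbert function of a graded algebra generated in
degree one (see \cite{St1}). Hence Macaulay's theorem applies, which we use in
the following form from \cite{BFS}: for $1\leq j\leq n$ and real $z\geq j$,
\begin{equation}\label{mac}
h_j\geq\binom zj\quad\text{implies}\quad h_{j-1}\geq\binom{z-1}{j-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Write $L:=\log(\alpha+1)$ and $\theta:=1-2/L$, so that $s=\theta r\geq1$ and
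$0<\theta<1$. By part (i) we have $(n+1)h_m\geq e^{rL}$. In view of
\eqref{mac} it is enough to treat $j=m$, and so to show that
\begin{equation}\label{goal}
(n+1)\binom{s+m-1}{m}\leq e^{rL}.
\end{equation}
First,
\[
\log\binom{s+m}{m}=\sum_{j=1}^m\log\Bigl(1+\frac sj\Bigr)
\leq\int_0^m\log\Bigl(1+\frac st\Bigr)dt
\leq s+s\log\Bigl(1+\frac ms\Bigr).
\]
Next, $n+1\leq2(s+m)$ and $2s\leq e^s$, so that
\[
(n+1)\binom{s+m-1}{m}=\frac{(n+1)s}{s+m}\binom{s+m}{m}
\leq e^s\binom{s+m}{m}.
\]
Finally, $1+m/s\leq(\alpha+1)/\theta$ and $\theta\log(1/\theta)\leq1-\theta$.
Altogether, the logarithm of the left hand side of \eqref{goal} is at most
\[
\theta r\bigl(2+L+\log(1/\theta)\bigr)\leq r\bigl(\theta(1+L)+1\bigr)
=r\Bigl(L-\frac2L\Bigr)<rL.\qedhere
\]
\end{proof}

\end{document}
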